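\documentclass[a4paper]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\Hs}{\mathbb H^s}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\begin{document}
\title[Sharp unique continuation for fractional powers of a Hardy operator]
{Sharp unique continuation and local asymptotics for the fractional powers of a Schr\"odinger operator with a Hardy-type potential}
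\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove strong unique continuation for $(-\Delta-\alpha|x|_k^{-2})^su=gu$, for every $s\in(0,1)$ and every $\alpha$ up to and including the Hardy constant. No regularity of $g$ is needed: it may be the sum of a function in $L^{N/2s}$ and of a function bounded by an arbitrary multiple of $|x|^{-2s}$. Under a Dini condition on the size of $g$, solutions have a homogeneous asymptotic profile, whose form and order are explicit. Counterexamples show that these conditions are sharp.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge3$, $k\in\{3,\dots,N\}$, and let $\Omega\subset\R^N$ be a bounded connected open set containing the origin. We write $x=(x',x'')\in\R^k\times\R^{N-k}$ and $|x|_k=|x'|$. We study the spectral powers $L^s_{\alpha,k}$, $s\in(0,1)$, of the Dirichlet realization of
\begin{equation}\label{operator}
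L_{\alpha,k}=-\Delta-\frac{\alpha}{|x|_k^2},\qquad \alpha\le\Big(\frac{k-2}{2}\Big)^2 .
\end{equation}
By the sharp Hardy--Maz'ya inequality, these are all the values of $\alpha$ for which the operator is bounded below. Our subject is the local behaviour of the solutions of
\begin{equation}\label{equation}
L^s_{\alpha,k}u=gu .
\end{equation}

This equation was considered by Siclari \cite{Si}, for $\alpha<(\frac{k-2}{2})^2$ and
\begin{equation}\label{old}
g\in W^{1,\infty}_{loc}(\Omega\setminus\{0\}),\qquad |g(x)|+|x\cdot\nabla g(x)|\le C|x|^{-2s+\e}.
\end{equation}
Using an Almgren monotonicity formula, he showed that a non-trivial solution is asymptotic at $0$ to a homogeneous function, and hence cannot vanish there to infinite order. The order of homogeneity is given by an eigenvalue problem on a hemisphere, whose first eigenvalue he computed explicitly for $k=N$.

Here we drop the assumption on $\nabla g$, admit the critical value of $\alpha$, and find how large $g$ may be for each of the two conclusions.
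\begin{itemize}
\item Strong unique continuation holds if $|g|\le M|x|^{-2s}+g_1$, where $M$ is arbitrary and $g_1\in L^{N/2s}$. It is enough that $g_1$ be small in weak $L^{N/2s}$ on each small dyadic annulus (Theorem \ref{thm_sucp}).
\item A homogeneous profile exists if the weak $L^{N/2s}$ norms of $g$ on dyadic annuli are summable. If they only tend to zero, the order of vanishing still exists and all blow-up limits are homogeneous. The admissible orders are explicit and do not depend on $s$ (Theorem \ref{thm_asym}).
\item The constant $M$ cannot be replaced by any function diverging at $0$, smallness in weak $L^{N/2s}$ cannot be omitted, and the summability condition cannot be relaxed for monotone pointwise bounds (Theorem \ref{thm_sharp}).
\end{itemize}
The positive results hold at every point of $\Omega$. They imply unique continuation from sets of positive measure for $g\in L^{N/2s}_{loc}$.

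Most earlier work concerns the fractional Laplacian. Fall and Felli \cite{FF} classified the asymptotic profiles under conditions like \eqref{old}. R\"uland \cite{R} and Garc\'ia-Ferrero and R\"uland \cite{GFR} treated non-differentiable potentials, and certain scaling-critical ones, under restrictions on $s$. Seo \cite{Seo} obtained continuation from open sets for potentials which are locally small in weak $L^{N/2s}$. The closest result is the recent theorem of Prasad \cite{Pr}: strong unique continuation holds for $(-\Delta)^s$ on $\R^N$, $N\ge3$, for all $s\in(0,1)$ and $g\in L^{N/2s}_{loc}$. His proof rests on estimates for the Taylor remainders of the Riesz kernel, and so is tied to $\alpha=0$. Our argument recovers this theorem (Remark \ref{rem_flat}), and in that setting adds large Hardy potentials, the profiles, and continuation from sets of positive measure. For bounded potentials the last property was proved in \cite{GRSU} when $s\ge\frac14$; see \cite[Section 3]{UZ} for a recent discussion of that restriction. For the Laplacian itself, the models for Theorems \ref{thm_sucp} and \ref{thm_sharp}(i) are due to Jerison, Kenig and Stein \cite{JK}, Pan \cite{Pan}, Koch and Tataru \cite{KT}, and Wolff \cite{W}.

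We localize the problem by the extension of \cite{CS,ST}, as in \cite{Si}, and replace the monotonicity formula by a Carleman estimate. In logarithmic polar coordinates the Neumann-to-Dirichlet map is an explicit multiplier, which we estimate in spaces adapted to its symbol, in the manner of \cite{HT,Ha}. We then need a Sobolev inequality for these spaces which is uniform in the Carleman parameter. For $\alpha=0$ it follows from Sogge's bounds on spherical harmonics, an idea going back to Jerison \cite{J}. For $\alpha\ne0$ and $k<N$ the angular operator has a critical singularity on a subsphere, and its eigenfunctions may be unbounded. We reduce this case to $\alpha=0$ by a weighted transplantation inequality for Jacobi coefficients. Such inequalities are known for fixed parameters \cite{As,ACL}. We need uniformity in the parameters, and obtain it by differentiating with respect to one of them.

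Section \ref{sec_main} contains the definitions and statements. In Section \ref{sec_prel} we solve the eigenvalue problem on the hemisphere. Section \ref{sec_trans} gives the transplantation and Sobolev inequalities, and Section \ref{sec_carl} the Carleman estimate and the proof of unique continuation. The asymptotics are derived in Section \ref{sec_blow}, and the counterexamples are built in Section \ref{sec_counter}.

\section{Functional Setting and Main Results}\label{sec_main}

Functions may be complex valued, and $\N=\{0,1,\dots\}$. Put $\Sigma=\{x\in\R^N:x'=0\}$. For $a\le(\frac{k-2}2)^2$ and $\ell\in\N$ let
\[
\mu_\ell(a)=\sqrt{\Big(\ell+\frac{k-2}2\Big)^2-a},\qquad \sigma_\ell(a)=\mu_\ell(a)-\frac{k-2}2 .
\]
With $\sigma=\sigma_0(\alpha)$ we have $L_{\alpha,k}|x'|^\sigma=0$ off $\Sigma$. Hence
\begin{equation}\label{ground}
\int_\Omega\Big(|\nabla\phi|^2-\frac{\alpha}{|x|_k^2}|\phi|^2\Big)dx=\int_\Omega|x'|^{2\sigma}\big|\nabla(|x'|^{-\sigma}\phi)\big|^2dx,\qquad\phi\in C_c^\infty(\Omega\setminus\Sigma).
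\end{equation}
Let $L$ be the self-adjoint operator in $L^2(\Omega)$ given by the closure of this form. If $\overline\Omega\subset B_R$, the positive function $w=|x'|^\sigma(R^2-|x'|^2)$ satisfies $L_{\alpha,k}w=4(1+\mu_0(\alpha))|x'|^\sigma\ge4R^{-2}w$. Therefore $L\ge4R^{-2}$. We set $\Hs=D(L^{s/2})$, with norm $\norm{L^{s/2}u}_2$. For $\alpha<(\frac{k-2}2)^2$ the form domain is $H^1_0(\Omega)$, and these are the operator and the space of \cite{Si}.

We say that $u\in\Hs$ solves $L^su=f$ in an open set $\mathcal O\subset\Omega$ if $f\in L^1_{loc}(\mathcal O\setminus\Sigma)$ and
\[
(L^{s/2}u,L^{s/2}\phi)_{L^2(\Omega)}=\int f\bar\phi\,dx\qquad\text{for all }\phi\in C_c^\infty(\mathcal O\setminus\Sigma).
\]
Equation \eqref{equation} is the case $f=gu$.

Let $z=(x,y)$, and let $\mathbb E$ be the completion of $C_c^\infty((\Omega\setminus\Sigma)\times[0,\infty))$ for the form
\[
Q(\Phi)=\int_{\Omega\times(0,\infty)}y^{1-2s}\Big(|\nabla\Phi|^2-\frac\alpha{|x|_k^2}|\Phi|^2\Big)dz\ \ge\ \frac4{R^2}\int_{\Omega\times(0,\infty)} y^{1-2s}|\Phi|^2dz .
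\]
By this inequality and \eqref{ground}, multiplication by a smooth cut-off is bounded on $\mathbb E$. The extension of $u\in\Hs$ is $U(\cdot,y)=\varrho(y\sqrt L)u$, where $\varrho(y)=2^{1-s}\Gamma(s)^{-1}y^sK_s(y)$. It belongs to $\mathbb E$, has trace $u$, and satisfies
\begin{equation}\label{extension}
Q(U,\Phi)=c_s\,(L^{s/2}u,L^{s/2}\Phi(\cdot,0))_{L^2(\Omega)}\quad\text{for all }\Phi\in\mathbb E,\qquad c_s=2^{1-2s}\frac{\Gamma(1-s)}{\Gamma(s)} .
\end{equation}
See \cite{ST} and \cite[Theorem 2.7]{Si}. These facts use only the spectral theorem and the equation of $\varrho$, so they hold for the critical $\alpha$ too.

Fix $x_0\in\Omega$, and set
\begin{equation}\label{def_a}
a=\alpha\ \text{ if }x_0\in\Sigma,\qquad a=0\ \text{ if }x_0\notin\Sigma .
\end{equation}
We say that $u$ \emph{vanishes to infinite order} at $x_0$ if $\int_{B_r(x_0)}|u|^2dx=O(r^n)$ as $r\to0^+$, for every $n$. We measure potentials by the scale-invariant quantity
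\[
\eta_g(r)=\norm{g}_{L^{p,\infty}(B_{2r}(x_0)\setminus B_r(x_0))},\qquad p=\frac N{2s}.
\]

\begin{theorem}\label{thm_sucp}
Let $s\in(0,1)$ and let $\alpha$ be as in \eqref{operator}. There is $\delta=\delta(N,k,s,\alpha)>0$ with the following property. Let $u$ solve \eqref{equation} in a neighbourhood of $x_0\in\Omega$, where, for some $M\ge0$ and $g_1\ge0$,
\begin{equation}\label{hp}
|g(x)|\le\frac M{|x-x_0|^{2s}}+g_1(x),\qquad\limsup_{r\to0^+}\eta_{g_1}(r)<\delta .
\end{equation}
If $u$ vanishes to infinite order at $x_0$, then $u\equiv0$ in $\Omega$.
\end{theorem}

The condition on $g_1$ holds whenever $g_1\in L^{p}_{loc}$, or $g_1\in L^{p,q}_{loc}$ with $q<\infty$. To describe the profiles, let
\[
\mathcal E_a=\{\sigma_\ell(a)+d:\ \ell,d\in\N,\ d\text{ even if }k=N\}.
\]
For $\gamma\in\mathcal E_a$, let $\mathcal P_{a,\gamma}$ be the span of the functions
\[
|x'|^{\sigma_\ell(a)}\,Y_\ell(x'/|x'|)\,P_d(|x'|^2,x''),\qquad\sigma_\ell(a)+d=\gamma .
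\]
Here $Y_\ell$ is a spherical harmonic of degree $\ell$ on $\Sp^{k-1}$, and $P_d(|x'|^2,x'')$ is a polynomial, homogeneous of degree $d$ in $x$. In particular $\mathcal E_0=\N$, and $\mathcal P_{0,\gamma}$ consists of homogeneous polynomials.

\begin{theorem}\label{thm_asym}
Let $s\in(0,1)$ and let $\alpha$ be as in \eqref{operator}. Let $u\not\equiv0$ solve \eqref{equation} in a neighbourhood of $x_0\in\Omega$, and put $u_r(x)=u(x_0+rx)$.
\begin{itemize}
\item[(i)] If $\eta_g(r)\to0$ as $r\to0^+$, then
\[
\gamma:=\lim_{r\to0^+}\frac{\log\norm{u_r}_{L^2(B_1)}}{\log r}
\]
exists and belongs to $\mathcal E_a$. Every sequence $r_i\to0^+$ has a subsequence along which $u_r/\norm{u_r}_{L^2(B_1)}$ converges strongly in $H^s(B_1)$ to an element of $\mathcal P_{a,\gamma}$.
\item[(ii)] If $\sum_{j\ge j_0}\eta_g(2^{-j})<\infty$ for some $j_0$, then there is $P\in\mathcal P_{a,\gamma}\setminus\{0\}$ such that
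\[
r^{-\gamma}u_r\to P\quad\text{strongly in }H^s(B_1)\text{ as }r\to0^+ .
\]
\end{itemize}
\end{theorem}

Part (ii) applies if $g\in L^q_{loc}$ with $q>p$. It also applies if $|g|\le\omega(|x-x_0|)|x-x_0|^{-2s}$ with $\omega$ non-decreasing and $\int_0^1\omega(r)\frac{dr}r<\infty$. In particular it covers \eqref{old}.

\begin{corollary}\label{cor_meas}
Let $u$ solve \eqref{equation} in an open set $\mathcal O\subset\Omega$, with $g\in L^{N/2s}_{loc}(\mathcal O)$. If $u$ vanishes on a subset of $\mathcal O$ of positive measure, then $u\equiv0$ in $\Omega$.
\end{corollary}

\begin{theorem}\label{thm_sharp}
Let $s\in(0,1)$, let $\alpha$ be as in \eqref{operator}, and let $x_0=0$.
\begin{itemize}
\item[(i)] Let $\omega(r)\to+\infty$ as $r\to0^+$. There is a real $g\in L^{N/2s,\infty}(\Omega)\cap L^\infty_{loc}(\Omega\setminus\{0\})$, with $|g|\le\omega(|x|)|x|^{-2s}$ near $0$, for which \eqref{equation} has a non-trivial solution in $\Omega$ vanishing to infinite order at $0$.
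\item[(ii)] Let $\omega>0$ be non-decreasing, with $\omega(0^+)=0$ and $\int_0^1\omega(r)\frac{dr}r=\infty$. There are $c,r_0>0$ and a non-trivial solution of \eqref{equation} in $\Omega$, with $g=c\,\omega(|x|)|x|^{-2s}\mathbf 1_{B_{r_0}}$, such that for no $\gamma\in\R$ does $r^{-\gamma}u_r$ have a non-zero limit in $L^2(B_1)$.
\end{itemize}
\end{theorem}

We do not determine the best value of $\delta$ in Theorem \ref{thm_sucp}.

\begin{remark}\label{rem_flat}
The proofs of Theorems \ref{thm_sucp}, \ref{thm_asym} and Corollary \ref{cor_meas} use only the extended equation near $(x_0,0)$, the local finiteness of the energy, and the analyticity of $U$ for $y>0$ away from the singular set. They therefore apply, with $a=0$, to $(-\Delta)^su=gu$ with $u\in H^s(\R^N)$. For bounded $g$, adding dummy variables to $U$ gives Corollary \ref{cor_meas} for $(-\Delta)^s$ in dimensions $1$ and $2$ as well.
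\end{remark}

\section{Preliminaries}\label{sec_prel}

Throughout, $a\le(\frac{k-2}2)^2$ is fixed, and we often omit it from the notation.

\subsection{The eigenvalue problem on the hemisphere}

For $\mu\ge0$ and $\beta>-1$, let $p_n^{\mu,\beta}$, $n\in\N$, be the orthonormal polynomials for the weight $\zeta^\mu(1-\zeta)^\beta$ on $(0,1)$. They are positive multiples of the Jacobi polynomials $P_n^{(\mu,\beta)}(1-2\zeta)$; see \cite[Chapter IV]{Sz}. The functions $f_n^{\mu,\beta}=\zeta^{\mu/2}p_n^{\mu,\beta}$ form an orthonormal basis of $L^2_\beta=L^2((0,1),(1-\zeta)^\beta d\zeta)$. For them Jacobi's equation reads
\begin{equation}\label{jacobi}
-\frac{4}{(1-\zeta)^{\beta}}\big(\zeta(1-\zeta)^{\beta+1}f'\big)'+\Big((\beta+1)^2+\frac{\mu^2}\zeta\Big)f=(2n+\mu+\beta+1)^2f .
\end{equation}

In the coordinates $(\sqrt\zeta\,\theta_1,\sqrt{1-\zeta}\,\theta_2)$ on the unit sphere of $\R^{d_1}\times\R^{d_2}$, the surface measure is $\frac12J\,d\zeta\,d\theta_1d\theta_2$, where $J=\zeta^{d_1/2-1}(1-\zeta)^{d_2/2-1}$. The Laplace--Beltrami operator is
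\begin{equation}\label{beltrami}
4J^{-1}\partial_\zeta\big(J\zeta(1-\zeta)\partial_\zeta\big)+\zeta^{-1}\Delta_{\theta_1}+(1-\zeta)^{-1}\Delta_{\theta_2}.
\end{equation}
Let $\Sp'=\Sp^{N-1}$. If $k<N$, take $(d_1,d_2)=(k,N-k)$ and set
\begin{equation}\label{psi}
\begin{gathered}
\psi=\sqrt2\,\zeta^{-\frac{k-2}4}(1-\zeta)^{\frac{\ell'}2}f_n^{\mu_\ell,\beta}(\zeta)\,Y_\ell(\theta_1)Y_{\ell'}(\theta_2),\\
\beta=\ell'+\tfrac{N-k-2}2\ge-\tfrac12,\qquad\nu=2n+\mu_\ell+\beta+1 .
\end{gathered}
\end{equation}
Here $Y_\ell$ and $Y_{\ell'}$ run through real orthonormal bases of spherical harmonics, with $\ell'\in\{0,1\}$ if $N-k=1$. If $k=N$, set $\psi=Y_\ell$ and $\nu=\mu_\ell$. In both cases we enumerate these pairs as $(\psi_j,\nu_j)$. Then $\{\psi_j\}$ is an orthonormal basis of $L^2(\Sp')$, and by \eqref{jacobi} and \eqref{beltrami}
\[
\Big(-\Delta_{\Sp'}-\frac a{|\theta|_k^2}+\Big(\frac{N-2}2\Big)^2\Big)\psi_j=\nu_j^2\psi_j\qquad\text{on }\Sp'\setminus\Sigma .
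\]

Let $\Sp^+=\{\vartheta\in\Sp^N:\vartheta_{N+1}>0\}$. On $\Sp^+$ we always use the measure $\vartheta_{N+1}^{1-2s}dS$, and $(\cdot,\cdot)$, $\norm\cdot$ denote the product and norm of the corresponding space $L^2(\Sp^+)$. On $\mathcal D=C_c^\infty(\overline{\Sp^+}\setminus\{|\vartheta|_k=0\})$ consider the form
\[
\mathfrak q(\phi)=\int_{\Sp^+}\vartheta_{N+1}^{1-2s}\Big(|\nabla_{\Sp}\phi|^2-\frac a{|\vartheta|_k^2}|\phi|^2+\Big(\frac{N-2s}2\Big)^2|\phi|^2\Big)dS .
\]
Writing $\vartheta=(\sqrt\zeta\,\theta,\sqrt{1-\zeta})$ with $\theta\in\Sp'$, define for $m\in\N$
\[
Z_{j,m}=\sqrt2\,\zeta^{-\frac{N-2}4}f_m^{\nu_j,-s}(\zeta)\,\psi_j(\theta),\qquad\la_{j,m}=\nu_j+2m+1-s .
\]
By \eqref{psi}, $Z_{j,m}$ is the restriction to $\Sp^+$ of a function
\begin{equation}\label{shape}
|x'|^{\sigma_\ell}Y_\ell(x'/|x'|)\,P(|x'|^2,x'',y^2),\qquad\text{and}\qquad\la_{j,m}-\tfrac{N-2s}2=\sigma_\ell+d .
\end{equation}
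The polynomial in \eqref{shape} is homogeneous in $z$ of degree $d=\ell'+2n+2m$, or $d=2m$ if $k=N$.

\begin{proposition}\label{prop_spec}
The $Z_{j,m}$ form an orthonormal basis of $L^2(\Sp^+)$. Let $\Lambda$ be the self-adjoint operator with $\Lambda Z_{j,m}=\la_{j,m}Z_{j,m}$. Then the closure of $\mathfrak q$ is the form $\norm{\Lambda\,\cdot}^2$ on $D(\Lambda)$, and $\spec\Lambda=\frac{N-2s}2+\mathcal E_a\subset[1-s,\infty)$.
\end{proposition}

\begin{proof}
The weighted measure and the weighted Laplacian of $\Sp^+$ are given by the formulas above, with $d_1=N$, $d_2=2-2s$ and no variable $\theta_2$. So the $Z_{j,m}$ form an orthonormal basis. Each $Z=Z_{j,m}$ is smooth off $\{|\vartheta|_k=0\}$ and even in $\vartheta_{N+1}$. Thus \eqref{jacobi} and an integration by parts give $\mathfrak q(Z,\phi)=\la_{j,m}^2(Z,\phi)$ for $\phi\in\mathcal D$. Taking $\phi=|\chi|^2Z$, we find
\begin{equation}\label{ims}
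\mathfrak q(\chi Z)=\la_{j,m}^2\norm{\chi Z}^2+\norm{Z\nabla_\Sp\chi}^2,\qquad\chi\in\mathcal D .
\end{equation}
One of the $Z_{j,m}$ is a multiple of $|\vartheta|_k^{\sigma_0}$. For this choice \eqref{ims} shows that $\mathfrak q$ is positive and closable, and that it controls the weighted $H^1$ norm locally off $\{|\vartheta|_k=0\}$.

Let $\chi_\e$ vanish for $|\vartheta|_k<\e^2$ and equal $1$ for $|\vartheta|_k>\e$, with $|\nabla_\Sp\chi_\e|\le C/(|\vartheta|_k|\log\e|)$. By \eqref{shape}, $|Z|\le C|\vartheta|_k^{-(k-2)/2}$, so $\norm{Z\nabla_\Sp\chi_\e}^2\le C/|\log\e|$. Applying \eqref{ims} to $\chi_\e-\chi_{\e'}$, we see that $\chi_\e Z$ is Cauchy for $\mathfrak q$. Hence every $Z_{j,m}$ lies in the domain of the closed form, and is an eigenfunction of the associated operator with eigenvalue $\la_{j,m}^2$. That operator is therefore $\Lambda^2$. The spectrum is read off from \eqref{shape}.
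\end{proof}

Let $T$ denote the trace on the equator $\Sp'$. Then $TZ_{j,m}=b_{j,m}\psi_j$ with $b_{j,m}=\sqrt2\,p_m^{\nu_j,-s}(1)$. The classical formulas for the norm and the endpoint value of a Jacobi polynomial give
\begin{equation}\label{b}
0<b_{j,m}^2=\frac{2\la_{j,m}\,\Gamma(m+1-s)\,\Gamma(m+\nu_j+1-s)}{\Gamma(1-s)^2\,m!\,\Gamma(m+\nu_j+1)}\le C\la_{j,m}^{1-s}(m+1)^{-s}.
\end{equation}
Distinct $Z_{j,m}$ with the same eigenvalue have distinct indices $j$. So \emph{$T$ is injective on each eigenspace of $\Lambda$}. When the double index is not needed we write $(Z_n,\la_n)$.

Since $\sigma_\ell-\ell\to0$, the image of $\spec\Lambda$ in $\R/\mathbb Z$ has countable closure. Hence there are $\tau_0\in[0,1)$ and $d_0>0$ with
\begin{equation}\label{gap}
\dist(\tau_0+\N,\spec\Lambda)\ge d_0 .
\end{equation}

\subsection{The boundary symbol}

For $\tau,\nu\ge0$, $\xi\in\R$ and $w\in\mathbb C$ put
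\[
W_\tau(\nu,\xi)=|\nu^2-\tau^2|+(1+|\xi|)(1+\tau+|\xi|),\qquad S_j(w)=\sum_{m=0}^\infty\frac{b_{j,m}^2}{\la_{j,m}^2-w^2}.
\]
Note that
\begin{equation}\label{Wprod}
1+\tau\le W_\tau(\nu,\xi)\le(1+|\nu-\tau|+|\xi|)(1+\nu+\tau+|\xi|).
\end{equation}

\begin{lemma}\label{lem_symbol}
Let $\tau\ge0$, $\dist(\tau,\spec\Lambda)\ge d>0$ and $w=\tau+\mathrm i\xi$. Then, with $C=C(s,d)$,
\begin{equation}\label{symbol}
|S_j(w)|\le CW_\tau(\nu_j,\xi)^{-s},\qquad\sum_m\frac{b_{j,m}^2}{|\la_{j,m}^2-w^2|^2}\le CW_\tau(\nu_j,\xi)^{-s-\frac12}.
\end{equation}
Moreover $S_j(\mathrm i\xi)\ge c\,W_0(\nu_j,\xi)^{-s}$, with $c=c(s)>0$.
\end{lemma}

\begin{proof}
We omit $j$. If $\dist(z,-\N)\ge d'>0$, then
\begin{equation}\label{gamma}
|\Gamma(z)/\Gamma(z+s)|\le C(s,d')(1+|z|)^{-s}.
\end{equation}
For $\operatorname{Re}z\ge0$ this follows from Stirling's formula. For $\operatorname{Re}z<0$ we first use the reflection formula, by which the quotient equals $(\cos\pi s+\sin\pi s\cot\pi z)\,\Gamma(1-s-z)/\Gamma(1-z)$. We claim that
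\begin{equation}\label{closed}
S(w)=\frac{\Gamma(s)}{2\Gamma(1-s)}\,
\frac{\Gamma(\frac{\nu+1-s+w}2)\,\Gamma(\frac{\nu+1-s-w}2)}{\Gamma(\frac{\nu+1+s+w}2)\,\Gamma(\frac{\nu+1+s-w}2)} .
\end{equation}
The right side is even, and its poles are $\pm\la_m$. By \eqref{b} and the identity $\Gamma(s-m)\Gamma(m+1-s)=(-1)^m\Gamma(s)\Gamma(1-s)$, its principal part at $\la_m$ is $b_m^2/(2\la_m(\la_m-w))$. By \eqref{gamma} it tends to $0$ uniformly on the circles $|w|=\la_m+1$ as $m\to\infty$. By the residue theorem it is the sum of its principal parts, which proves \eqref{closed}. The first bound in \eqref{symbol} follows from \eqref{closed}, \eqref{gamma} and \eqref{Wprod}. The lower bound follows because \eqref{gamma} can be reversed for $\operatorname{Re}z\ge\frac{1-s}2$.

For the second bound put $D_m=1+|\la_m-\tau|+|\xi|$. Then
\[
|\la_m^2-w^2|\ge c(s,d)\,D_m(1+\la_m+\tau+|\xi|),\qquad1+|\nu-\tau|+|\xi|\le2(m+1)D_m .
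\]
By \eqref{b}, the $m$-th term is thus at most
\[
CD_m^{s-2}(1+|\nu-\tau|+|\xi|)^{-s}(1+\nu+\tau+|\xi|)^{-s-1}.
\]
Since $\sum_mD_m^{s-2}\le C(s)$, we conclude by \eqref{Wprod}.
\end{proof}

\section{Transplantation and a Uniform Sobolev Inequality}\label{sec_trans}

For a function $v(t,\theta)$ on $\R\times\Sp'$, let $\hat v_j(\xi)$ be the unitary Fourier transform in $t$ of its coefficient along $\psi_j$. For $\tau\ge0$ define the space $X_\tau$ by the norm
\[
\norm v_{X_\tau}^2=\sum_j\int_\R W_\tau(\nu_j,\xi)^s|\hat v_j(\xi)|^2d\xi .
\]
Its dual $X_\tau^*$, for the $L^2$ pairing, has the weight $W_\tau^{-s}$. As a set, $X_\tau$ does not depend on $\tau$. By \eqref{Wprod},
\begin{equation}\label{L2gain}
\norm v_2\le(1+\tau)^{-s/2}\norm v_{X_\tau}.
\end{equation}

We shall use the following fact. If $\mathcal N\subset[0,\infty)$ is a $1$-separated set and $E\ge1+\tau$, then
\begin{equation}\label{count}
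\sum_{\nu\in\mathcal N,\ |\nu^2-\tau^2|\le E}\nu\le3E .
\end{equation}
Indeed, the largest term is at most $\tau+\sqrt E\le2E$. Every other term $\nu$ is at most $\frac12(\nu_+^2-\nu^2)$, where $\nu_+$ is the next one, and these bounds add up to at most $E$.

\begin{proposition}\label{prop_trans}
Let $\beta\ge-\frac12$, $\tau\ge0$ and $D\ge1+\tau$. Put $\nu_n(\mu)=2n+\mu+\beta+1$ and $e_n(\mu)=|\nu_n(\mu)^2-\tau^2|+D$. If $\mu',\mu''\ge0$ and $|\mu'-\mu''|\le K$, then for every $f\in L^2_\beta$
\[
\sum_ne_n(\mu')^s\,\big|(f,f_n^{\mu',\beta})_{L^2_\beta}\big|^2\le C\sum_ne_n(\mu'')^s\,\big|(f,f_n^{\mu'',\beta})_{L^2_\beta}\big|^2,
\]
where $C$ depends only on $s$ and $K$.
\end{proposition}

\begin{proof}
We may take $f$ real. We drop $\beta$, and write $\langle\cdot,\cdot\rangle$ for the product of $L^2_\beta$. The map $\mu\mapsto f_n^\mu\in L^2_\beta$ is $C^1$ on $[0,\infty)$. By orthonormality, the matrix $B_{nm}(\mu)=\langle\partial_\mu f_n^\mu,f_m^\mu\rangle$ is antisymmetric.

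For $\mu,\tilde\mu>0$, Green's identity and \eqref{jacobi} give
\[
\big(\nu_n(\tilde\mu)^2-\nu_m(\mu)^2\big)\langle f_n^{\tilde\mu},f_m^\mu\rangle=(\tilde\mu^2-\mu^2)\langle\zeta^{-1}f_n^{\tilde\mu},f_m^\mu\rangle .
\]
Dividing by $\tilde\mu-\mu$ and letting $\tilde\mu\to\mu$, we obtain the Hellmann--Feynman identities
\[
\mu\langle\zeta^{-1}f_n^\mu,f_n^\mu\rangle=\nu_n(\mu),\qquad
\big(\nu_n(\mu)^2-\nu_m(\mu)^2\big)B_{nm}=2\mu\langle\zeta^{-1}f_n^\mu,f_m^\mu\rangle\quad(n\ne m).
\]
By the Cauchy--Schwarz inequality, the last expression is at most $2\sqrt{\nu_n(\mu)\nu_m(\mu)}$ in modulus. This bound does not degenerate as $\mu\to0$, which is why the critical constant can be included.

From now on write $\nu_n=\nu_n(\mu'')$ and $e_n=e_n(\mu'')$, and let $\mu>0$ lie between $\mu'$ and $\mu''$. The numbers $\nu_n(\mu)$ and $\nu_n$ are at least $\frac12$, so their ratio is bounded above and below in terms of $K$. Also $\nu_n(\mu)-\nu_m(\mu)=\nu_n-\nu_m$. Hence
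\begin{equation}\label{Bnm}
|B_{nm}(\mu)|\le C\frac{\sqrt{\nu_n\nu_m}}{|\nu_n^2-\nu_m^2|}\qquad(n\ne m).
\end{equation}

For $R>0$ put $w_n=\min(e_n,R)^s$, $c_n(\mu)=\langle f,f_n^\mu\rangle$, and
\[
I(\mu)=\sum_nw_nc_n^2=R^s\langle f,f\rangle-\sum_n(R^s-w_n)c_n^2 .
\]
The last sum is finite, and $c_n'=\sum_mB_{nm}c_m$. By antisymmetry,
\[
I'(\mu)=\sum_{n,m}(w_n-w_m)B_{nm}c_nc_m,
\]
with absolute convergence. Let $\Psi_{nm}=\min(e_n/e_m,e_m/e_n)^{(1-s)/2}$. Truncation at $R$ brings ratios closer to $1$, and $1-x^s\le1-x$ on $[0,1]$. Therefore
\[
\frac{|w_n-w_m|}{\sqrt{w_nw_m}}\le\frac{|e_n^s-e_m^s|}{(e_ne_m)^{s/2}}\le\frac{|e_n-e_m|}{\sqrt{e_ne_m}}\Psi_{nm}\le\frac{|\nu_n^2-\nu_m^2|}{\sqrt{e_ne_m}}\Psi_{nm}.
\]
Combining this with \eqref{Bnm},
\[
|I'|\le C\sum_{n,m}\Psi_{nm}\Big(\frac{\nu_m}{e_m}w_nc_n^2\Big)^{\frac12}\Big(\frac{\nu_n}{e_n}w_mc_m^2\Big)^{\frac12}\le C\Big(\sup_n\sum_m\Psi_{nm}\frac{\nu_m}{e_m}\Big)I .
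\]
By \eqref{count}, $\sum_{E\le e_m<2E}\nu_m/e_m\le6$ for every $E>0$. Since $s<1$, the supremum is bounded by a convergent geometric series. Gronwall's lemma gives $I(\mu')\le CI(\mu'')$, and we let $R\to\infty$.

Finally $\nu_n\le\tau+1+|\nu_n^2-\tau^2|\le e_n$, so that
\begin{equation}\label{shift}
e_n(\mu')\le e_n+K(2\nu_n+K)\le(1+K)^2e_n .
\end{equation}
This completes the proof.
\end{proof}

\begin{corollary}\label{cor_equiv}
The norm of $X_\tau$ is equivalent to the one obtained for $a=0$, with constants independent of $\tau\ge0$.
\end{corollary}

\begin{proof}
We have $|\mu_\ell(a)-\mu_\ell(0)|\le\sqrt{|a|}$ for all $\ell$. If $k=N$, the basis $\{\psi_j\}$ does not depend on $a$, and the computation \eqref{shift} suffices. If $k<N$, fix $\xi$, $Y_\ell$ and $Y_{\ell'}$. Write the corresponding component of $\hat v(\xi,\cdot)$ as $\sqrt2\,\zeta^{-(k-2)/4}(1-\zeta)^{\ell'/2}f(\zeta)$, as in \eqref{psi}. Apply Proposition \ref{prop_trans} to $f$, in both directions, with $D=(1+|\xi|)(1+\tau+|\xi|)$. Then sum over the harmonics and integrate in $\xi$.
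\end{proof}

\begin{proposition}\label{prop_sob}
For a function $h$ on $\R\times\Sp'$ let $[h]=\sup_t\norm h_{L^{p,\infty}((t,t+1)\times\Sp')}$. There is $C=C(N,k,s,a)$ such that
\begin{equation}\label{sob}
\int_{\R\times\Sp'}|h||v|^2\le C[h]\,\norm v_{X_\tau}^2\qquad\text{for all }\tau\ge0,\ v\in X_\tau .
\end{equation}
\end{proposition}

\begin{proof}
By Corollary \ref{cor_equiv} we may assume $a=0$. Then the $\psi_j$ are spherical harmonics, and the $\nu_j$ range over $\frac{N-2}2+\N$. Let $2^*=\frac{2N}{N-2}$. We first show that, uniformly in $\tau$,
\begin{equation}\label{sob1}
\norm v_{L^{2^*}(\R\times\Sp')}^2\le C\sum_j\int W_\tau(\nu_j,\xi)|\hat v_j|^2d\xi .
\end{equation}
Where $W_\tau\ge\tau^2$ we have $1+\nu^2+\xi^2\le2W_\tau$. For that part of $v$, \eqref{sob1} is the usual Sobolev inequality on the cylinder.

Split the rest into pieces $v_E$ on which $E\le W_\tau<2E$, where $E=2^i(1+\tau)\le\tau^2$. On the spectrum of $v_E$ we have $|\nu^2-\tau^2|\le2E$ and $|\xi|\le2E/\tau$. Sogge's theorem \cite{So} states that $\norm Y_{L^{2^*}(\Sp')}^2\le C\nu^{1-2/N}\norm Y_{L^2(\Sp')}^2$ for every spherical harmonic $Y$ of degree $\nu-\frac{N-2}2$. Summing over distinct values of $\nu$, we have
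\[
\sum_{|\nu^2-\tau^2|\le2E}\nu^{1-2/N}\le CE\tau^{-2/N}.
\]
For $E\le\tau^2/4$ this follows from \eqref{count} and $\nu\ge\tau/2$; otherwise it follows from $\nu\le2\tau$. We now use the triangle and Cauchy--Schwarz inequalities on $\Sp'$, and then Bernstein's inequality in $t$:
\[
\norm{v_E}_{2^*}^2\le CE\tau^{-2/N}\norm{v_E}^2_{L^{2^*}(\R;L^2(\Sp'))}\le C(E/\tau^2)^{2/N}E\norm{v_E}_2^2 .
\]
The factors $(E/\tau^2)^{1/N}$ have a bounded sum, and \eqref{sob1} follows.

Interpolate \eqref{sob1} with Plancherel's identity by the real method with parameters $(s,2)$; see \cite[Theorems 5.3.1 and 5.4.1]{BL}. This gives $\norm v_{L^{q,2}}\le C\norm v_{X_\tau}$ with $q=\frac{2N}{N-2s}$, where $C$ does not depend on $\tau$.

Choose a real $\chi\in C_c^\infty((0,1))$ with $\int\chi^2=1$. Since $\frac1p+\frac2q=1$, H\"older's inequality in Lorentz spaces and Plancherel's identity give
\[
\int|h||v|^2\le C[h]\int_\R\norm{\chi(\cdot-t')v}_{X_\tau}^2dt'=C[h]\sum_j\iint W_\tau(\nu_j,\xi)^s|\hat\chi(\xi-\xi')|^2|\hat v_j(\xi')|^2d\xi\,d\xi' .
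\]
As $W_\tau(\nu,\xi)\le(1+|\xi-\xi'|)^2W_\tau(\nu,\xi')$, we obtain \eqref{sob}.
\end{proof}

\section{The Carleman Estimate}\label{sec_carl}

\subsection{The problem on a cylinder}

For an interval $I$, let $\cH(I)$ be the space of functions $V:I\to L^2(\Sp^+)$ with
\[
\norm V_{\cH(I)}^2=\int_I\big(\norm{V'}^2+\norm{\Lambda V}^2\big)dt<\infty ,
\]
and put $\cH=\cH(\R)$.

\begin{lemma}\label{lem_trace}
The trace $T:\cH\to X_0$ is bounded. If $I$ has length $1$, then
\begin{equation}\label{local}
\int_{I\times\Sp'}|h||TV||T\Phi|\le C\norm h_{L^{p,\infty}(I\times\Sp')}\norm V_{\cH(I)}\norm\Phi_{\cH(I)} .
\end{equation}
If $u(x)=|x|^{-\frac{N-2s}2}TV(\log|x|,x/|x|)$, then
\begin{equation}\label{Hsbound}
\norm u_{H^s(B_1)}\le C\norm V_{\cH((-\infty,1))}.
\end{equation}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\Big|\sum_mb_{j,m}\hat V_{j,m}\Big|^2\le S_j(\mathrm i\xi)\sum_m(\la_{j,m}^2+\xi^2)|\hat V_{j,m}|^2 .
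\]
The first claim follows from \eqref{symbol} with $\tau=0$. Inequality \eqref{local} then follows from \eqref{sob}, after extending $V$ and $\Phi$ by reflection and cut-off.

For \eqref{Hsbound}, cut off $V$ in $(0,1)$, and let $v\in X_0$ be the resulting trace. By Corollary \ref{cor_equiv} we may measure $v$ in the norm with $a=0$. For $a=0$, the function with coefficients $b_{j,m}\hat v_j/((\la_{j,m}^2+\xi^2)S_j(\mathrm i\xi))$ has trace $v$. Its squared norm in $\cH$ is $\sum_j\int|\hat v_j|^2/S_j(\mathrm i\xi)\,d\xi\le C\norm v_{X_0}^2$. Under the change of variables \eqref{fowler} below, with $x_0=0$, this squared norm is the energy $\int_{\R^{N+1}_+}y^{1-2s}|\nabla\cdot|^2dz$. That energy controls the $\dot H^s(\R^N)$ norm of the trace \cite{CS}. Since also $\norm u_{L^2(B_1)}\le\norm v_2$, we get \eqref{Hsbound}.
\end{proof}

By the equation $-V''+\Lambda^2V=T^*F+G$ on $I$ we mean that
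\[
\int_I\big((V',\Phi')+(\Lambda V,\Lambda\Phi)\big)dt=\langle F,T\Phi\rangle+\int_I(G,\Phi)\,dt
\]
for all $\Phi\in\cH$ with compact support in $I$.

Now let $x_0$ and $a$ be as in \eqref{def_a}. Fix $t_0<0$ such that the closed ball of radius $2e^{t_0}$ about $x_0$ lies in the set where the equation holds, and misses $\Sigma$ if $x_0\notin\Sigma$. Put
\begin{equation}\label{fowler}
\Phi^\sharp(t,\vartheta)=e^{\frac{N-2s}2t}\,\Phi\big((x_0,0)+e^t\vartheta\big).
\end{equation}
Let $\kappa=0$ if $x_0\in\Sigma$, and $\kappa(t,\vartheta)=\alpha e^{2t}|(x_0,0)+e^t\vartheta|_k^{-2}$ otherwise. In both cases $|\kappa|\le Ce^{2t}$.

Suppose that $\Phi$ is smooth, is supported within distance $2e^{t_0}$ of $(x_0,0)$, and vanishes near $(x_0+\Sigma)\times[0,\infty)$. Polar coordinates and Proposition \ref{prop_spec} give
\[
Q(\Phi)=\norm{\Phi^\sharp}_\cH^2-\int(\kappa\Phi^\sharp,\Phi^\sharp)\,dt .
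\]
The last integral is bounded in modulus by $C\int y^{1-2s}|\Phi|^2dz\le CQ(\Phi)$. As $k\ge3$, test functions vanishing near $(x_0+\Sigma)\times[0,\infty)$ are dense in $\mathbb E$. Let $U$ be the extension of $u\in\Hs$. Cutting off and using this density, we see that $V=U^\sharp$ satisfies
\begin{equation}\label{apriori}
\norm V_{\cH((-\infty,t_0))}\le C\norm u_{\Hs},\qquad v:=TV=e^{\frac{N-2s}2t}u(x_0+e^t\theta).
\end{equation}
If $L^su=f$ near $x_0$, then \eqref{extension} becomes
\begin{equation}\label{cyl}
-V''+\Lambda^2V=T^*F+\kappa V\quad\text{on }(-\infty,t_0),\qquad F=c_se^{\frac{N+2s}2t}f(x_0+e^t\theta).
\end{equation}
This holds at first for test functions in $C_c^\infty\otimes\mathcal D$, and then by density whenever $F$ is locally in $X_0^*$. For $f=gu$ we have
\[
F=hv,\qquad h=c_se^{2st}g(x_0+e^t\theta).
\]
The norm of $h$ in $L^{p,\infty}((t,t+1)\times\Sp')$ is comparable to that of $g$ in $L^{p,\infty}(\{e^t<|x-x_0|<e^{t+1}\})$. Under \eqref{hp}, after decreasing $t_0$, the density argument is therefore justified by \eqref{sob}. Finally, $u$ vanishes to infinite order at $x_0$ if and only if $e^{-\tau t}v\in L^2((-\infty,t_0)\times\Sp')$ for every $\tau$.

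\subsection{The estimate and its application}

\begin{proposition}\label{prop_carl}
Let $\tau\ge0$ and $\dist(\tau,\spec\Lambda)\ge d>0$. Let $V\in\cH$ solve $-V''+\Lambda^2V=T^*F+G$ on $\R$, with $e^{-\tau t}F\in X_\tau^*$ and $e^{-\tau t}G\in L^2(\R\times\Sp^+)$. Then there are constants $A_n$ such that
\begin{equation}\label{expansion}
V=\sum_{\la_n<\tau}A_ne^{\la_nt}Z_n+e^{\tau t}Y,\qquad Y\in\cH .
\end{equation}
If moreover $e^{-\tau t}TV\in L^2(\R\times\Sp')$, then all $A_n$ vanish and
\begin{equation}\label{carleman}
\norm{e^{-\tau t}TV}_{X_\tau}+\norm{e^{-\tau t}V}_2\le C(s,d)\big(\norm{e^{-\tau t}F}_{X_\tau^*}+\norm{e^{-\tau t}G}_2\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\hat F_j$ and $\hat G_{j,m}$ be the Fourier coefficients of $e^{-\tau t}F$ and $e^{-\tau t}G$, and let $w=\tau+\mathrm i\xi$. Define $Y$ by
\[
\hat Y_{j,m}=\frac{b_{j,m}\hat F_j+\hat G_{j,m}}{\la_{j,m}^2-w^2}.
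\]
For fixed $\tau$, the quantity $|\la_{j,m}^2-w^2|$ is comparable to $\la_{j,m}^2+\xi^2$. Also $T^*$ maps $X_\tau^*$ into $\cH^*$. So $Y\in\cH$, and $e^{\tau t}Y$ solves the same equation as $V$.

The component of $V-e^{\tau t}Y$ along $Z_n$ is thus $A_ne^{\la_nt}+A_n'e^{-\la_nt}$. It lies in $L^2(-\infty,0)$, so $A_n'=0$. It lies in $e^{\tau t}L^2(0,\infty)$, so $A_n=0$ if $\la_n>\tau$. This proves \eqref{expansion}.

Put $|\hat G_j|^2=\sum_m|\hat G_{j,m}|^2$ and $W=W_\tau(\nu_j,\xi)$. Lemma \ref{lem_symbol} and the bound $|\la_{j,m}^2-w^2|\ge d(1-s)$ give
\begin{equation}\label{pointwise}
\begin{aligned}
W^{s/2}\big|(\widehat{TY})_j\big|&\le CW^{-s/2}|\hat F_j|+CW^{-1/4}|\hat G_j|,\\
\Big(\sum_m|\hat Y_{j,m}|^2\Big)^{1/2}&\le CW^{-s/2}|\hat F_j|+C|\hat G_j|,
\end{aligned}
\end{equation}
with $C=C(s,d)$. Suppose that $e^{-\tau t}TV\in L^2$. Then for each $j$ the finite sum $\sum_mA_{j,m}b_{j,m}e^{(\la_{j,m}-\tau)t}$ lies in $L^2(\R)$. Its exponents are distinct and $b_{j,m}\ne0$, so all $A_{j,m}$ vanish. Thus $Y=e^{-\tau t}V$, and \eqref{carleman} follows from \eqref{pointwise}.
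\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_sucp}}]
Let $C_0=C(s,d_0)$ be the constant in \eqref{carleman}, with $d_0$ as in \eqref{gap}. Choose $t_1<t_0-1$ so that on $\{t<t_1+1\}$ we have $|\kappa|\le1/(2C_0)$ and $|h|\le c_sM+h_1$, with $[h_1]\le C\delta$. By \eqref{L2gain} and \eqref{sob}, every $\tilde v\in X_\tau$ supported in $\{t\le t_1+1\}$ satisfies
\begin{equation}\label{absorb}
\norm{h\tilde v}_{X_\tau^*}\le c_sM(1+\tau)^{-s/2}\norm{\tilde v}_2+C_1\delta\norm{\tilde v}_{X_\tau},
\end{equation}
where $C_1=C_1(N,k,s,a)$. Let $\chi(t)$ be smooth, equal to $1$ for $t\le t_1$ and to $0$ for $t\ge t_1+1$.

\emph{Step 1: $e^{-\tau t}\chi v\in X_\tau$ for every $\tau\ge0$.} Fix $\phi\in C_c^\infty(\R)$. For large $i$ put $V_i=\phi(\cdot+i)V$ and $v_i=TV_i$. Then $-V_i''+\Lambda^2V_i=T^*(hv_i)+G_i$, and $\sup_i\norm{G_i}_2<\infty$ by \eqref{apriori}. Let $K>0$. We use \eqref{pointwise} with $\tau=0$ on the set $\{W_0>K\}$, and the trivial bound on its complement. This gives
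\[
\norm{v_i}_{X_0}\le K^{s/2}\norm{v_i}_2+C_2\norm{hv_i}_{X_0^*}+CK^{-1/4},\qquad C_2=C_2(s).
\]
Assume $C_1C_2\delta\le\frac12$. If $v_i\neq0$, we use \eqref{absorb} and take $K=1/\norm{v_i}_2$, obtaining $\norm{v_i}_{X_0}\le C\norm{v_i}_2^{1/4}$. By hypothesis the right side decays faster than any exponential in $i$. Now take $\phi=e^{-\tau t}\phi_0$, where the integer translates of $\phi_0$ form a partition of unity. The series $\sum_ie^{\tau i}v_i$ converges in $X_0$, and this proves the claim.

\emph{Step 2.} The function $\chi V\in\cH$ solves
\[
-(\chi V)''+\Lambda^2(\chi V)=T^*(h\chi v)+\kappa\chi V+R,\qquad R=-2\chi'V'-\chi''V .
\]
Here $R\in L^2$ is supported in $[t_1,t_1+1]$. We apply Proposition \ref{prop_carl} successively with $\tau=\tau_0,\tau_0+1,\dots$. The hypotheses on $F$ and on the trace hold by Step 1 and \eqref{absorb}. Since $|\kappa|\le Ce^{2t}$, the hypothesis $e^{-\tau t}\kappa\chi V\in L^2$ holds for $\tau=\tau_0$, and afterwards follows from the previous application. By \eqref{carleman}, \eqref{absorb} and \eqref{L2gain}, the finite quantity
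\[
\mathcal Q_\tau=\norm{e^{-\tau t}\chi v}_{X_\tau}+\norm{e^{-\tau t}\chi V}_2
\]
satisfies
\[
\mathcal Q_\tau\le\max\Big\{C_0c_sM(1+\tau)^{-s}+C_0C_1\delta,\ \tfrac12\Big\}\mathcal Q_\tau+C_0e^{-\tau t_1}\norm R_2 .
\]
Assume also $C_0C_1\delta\le\frac14$. The two conditions on $\delta$, for $a=\alpha$ and $a=0$, involve only $N,k,s,\alpha$. For all large $\tau\in\tau_0+\N$ we get $\norm{e^{-\tau(t-t_1)}\chi V}_2\le2C_0\norm R_2$. Hence $V=0$ for $t<t_1$, that is, $U$ vanishes in a half ball.

In the connected open set $(\Omega\setminus\Sigma)\times(0,\infty)$ the function $U$ solves an elliptic equation with analytic coefficients, and so it is analytic. Therefore $U\equiv0$ and $u\equiv0$.
\end{proof}

\section{The Blow-Up Analysis}\label{sec_blow}

Let $u\not\equiv0$ be a solution near $x_0$ with $\eta_g(r)\to0$, and let $V$ be as in \eqref{apriori}. We treat \eqref{cyl} as a perturbed ordinary differential equation in a Hilbert space, in the tradition of \cite{AN}. Put
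\[
E(t)=\norm V_{\cH((t,t+1))},\qquad\epsilon(t)=\norm h_{L^{p,\infty}((t,t+1)\times\Sp')}+e^{2t}.
\]
Then $\epsilon(t)\to0$ as $t\to-\infty$. By \eqref{local}, for $I=(t,t+1)$ and $\Phi_1,\Phi_2\in\cH(I)$,
\begin{equation}\label{small}
\int_{I\times\Sp'}|h||T\Phi_1||T\Phi_2|+\int_I|(\kappa\Phi_1,\Phi_2)|\le C\epsilon(t)\norm{\Phi_1}_{\cH(I)}\norm{\Phi_2}_{\cH(I)} .
\end{equation}
Define
\[
\la=\sup\{\tau\in\R:e^{-\tau t}V\in\cH((-\infty,t_0))\}.
\]
We have $\la\ge0$ by \eqref{apriori}, and $\la<\infty$ by Theorem \ref{thm_sucp}.

\begin{lemma}\label{lem_doubling}
For every $\e>0$ there are $C_\e$ and $t_\e$ such that
\[
0<E(t')\le C_\e\,e^{\la(t'-t)+\e|t'-t|}E(t)\qquad\text{for all }t,t'\le t_\e .
\]
\end{lemma}

\begin{proof}
Decreasing $\e$, we may assume that $|\la\pm\e|\notin\spec\Lambda$. For $\tau=\la\pm\e$ the operator $-(\partial_t+\tau)^2+\Lambda^2$ is then an isomorphism of $\cH$ onto $\cH^*$. By \eqref{small}, the right side of \eqref{cyl} can be absorbed on $(-\infty,t_1+1]$ if $t_1$ is negative enough. Hence
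\[
\norm{e^{-\tau\cdot}\chi V}_\cH\le C\norm{e^{-\tau\cdot}(2\chi'V'+\chi''V)}_2
\]
for every cut-off $\chi$ supported in that half line such that $e^{-\tau\cdot}\chi V\in\cH$.

Take $\tau=\la-\e$, with $\chi=1$ on $(-\infty,t]$ and $\chi=0$ on $[t+1,\infty)$. We get
\[
\norm{e^{-\tau\cdot}V}_{\cH((-\infty,t+1))}\le Ce^{-\tau t}E(t).
\]
This proves the inequality for $t'\le t$. It also shows that $E(t)>0$, because $\la<\infty$.

Take $\tau=\la+\e$, with $\chi=1$ on $[t+1,t_1]$ and $\chi$ supported in $[t,t_1+1]$. We get
\[
\norm{e^{-\tau\cdot}V}_{\cH((t,t_1))}\le Ce^{-\tau t}E(t)+Ce^{-\tau t_1}E(t_1).
\]
By the definition of $\la$, the left side diverges as $t\to-\infty$. So the last term can be absorbed for $t$ negative enough. This proves the inequality for $t'\ge t$.
\end{proof}

\begin{proposition}\label{prop_blow}
The number $\la$ is an eigenvalue of $\Lambda$. Every sequence $t_i\to-\infty$ has a subsequence along which
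\[
V_i:=V(t_i+\cdot)/E(t_i)\to e^{\la t}Z\quad\text{strongly in }\cH((-\infty,1)),
\]
where $\Lambda Z=\la Z$ and $\norm{e^{\la t}Z}_{\cH((0,1))}=1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem_doubling}, $V_i$ is bounded in $\cH(I)$ for every bounded interval $I$. Since $\la_n\to\infty$, the embedding $\cH(I)\subset L^2(I\times\Sp^+)$ is compact. So a subsequence converges to some $V_\infty$, locally weakly in $\cH$ and locally strongly in $L^2$. By \eqref{small}, $V_\infty''=\Lambda^2V_\infty$ on $\R$.

Let $\chi\in C_c^\infty(\R)$ be real. Testing the equation of $V_i-V_\infty$ with $\chi^2(V_i-V_\infty)$, and using \eqref{small} again, we find
\[
\norm{\chi(V_i-V_\infty)}_\cH^2=\norm{\chi'(V_i-V_\infty)}_2^2+o(1)\to0 .
\]
Hence $\norm{V_\infty}_{\cH((0,1))}=1$. Moreover $\norm{V_\infty}_{\cH((t,t+1))}\le C_\e e^{\la t+\e|t|}$ for all $t\in\R$ and $\e>0$. The component of $V_\infty$ along $Z_n$ is a combination of $e^{\pm\la_nt}$, so it vanishes unless $\la_n=\la$. Thus $\la\in\spec\Lambda$ and $V_\infty=e^{\la t}Z$. In particular $\la>0$. Lemma \ref{lem_doubling} with $\e=\la/2$ shows that the tails of $V_i$ at $-\infty$ are uniformly small, which gives convergence in $\cH((-\infty,1))$.
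\end{proof}

For any solution of \eqref{cyl} put $\varphi_n=(V,Z_n)$ and $\Theta_n=\frac{e^{-\la_nt}}{2\la_n}(\varphi_n'+\la_n\varphi_n)$. Then $\Theta_n\in W^{1,1}_{loc}$ and
\begin{equation}\label{theta}
\Theta_n'(t)=-\frac{e^{-\la_nt}}{2\la_n}\Big(\int_{\Sp'}F(t,\theta)\,TZ_n\,d\theta+(\kappa V(t),Z_n)\Big).
\end{equation}
Let $\Theta=\sum_{\la_n=\la}\Theta_nZ_n$. By \eqref{small},
\begin{equation}\label{variation}
\int_t^{t+1}\norm{\Theta'}\le C\epsilon(t)e^{-\la t}E(t).
\end{equation}
Along a subsequence as in Proposition \ref{prop_blow}, the functions $e^{\la t_i}\Theta(t_i+\cdot)/E(t_i)$ converge to $Z$ in $L^2(0,1)$. By \eqref{variation} they converge uniformly. The norm of $Z$ is a constant $c_\la>0$ fixed by the normalization. Since the sequence $t_i$ was arbitrary, as $t\to-\infty$ we have
\begin{equation}\label{compare}
\frac{e^{\la t}\norm{\Theta(t)}}{E(t)}\to c_\la,\qquad
\big\|e^{-\la t}V(t+\cdot)-e^{\la\,\cdot}\,\Theta(t)\big\|_{\cH((-\infty,1))}=o(\norm{\Theta(t)}).
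\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_asym}}]
Let $\gamma=\la-\frac{N-2s}2$, which belongs to $\mathcal E_a$ by Proposition \ref{prop_spec}. In \eqref{Hsbound}, the function $V(\log r+\cdot)$ corresponds to $r^{\frac{N-2s}2}u_r$. The function $e^{\la t}Z$ corresponds to $|x|^\gamma TZ(x/|x|)$. The latter lies in $\mathcal P_{a,\gamma}$ by \eqref{shape}, and it is not zero because $T$ is injective on eigenspaces.

Proposition \ref{prop_blow} and \eqref{Hsbound} now give the convergence in (i). All the limits are homogeneous of degree $\gamma$, so $\norm{u_{r/2}}_{L^2(B_1)}/\norm{u_r}_{L^2(B_1)}\to2^{-\gamma}$. Since $r^{N/2}\norm{u_r}_{L^2(B_1)}$ is monotone, the formula for $\gamma$ in (i) follows.

In case (ii) we have $\sum_i\epsilon(-i)<\infty$, the sum being over large integers. By \eqref{variation} and \eqref{compare},
\[
\int_{-i}^{-i+1}\norm{\Theta'}\le C\epsilon(-i)\norm{\Theta(-i)} .
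\]
Hence $\norm{\Theta(-i+1)}/\norm{\Theta(-i)}=1+O(\epsilon(-i))$, and $\norm{\Theta(-i)}$ has a finite positive limit. It follows that $\Theta'$ is integrable near $-\infty$, and that $\Theta(t)\to Z_*\ne0$. By \eqref{compare} and \eqref{Hsbound}, $r^{-\gamma}u_r\to|x|^\gamma TZ_*(x/|x|)$ in $H^s(B_1)$.
\end{proof}

\begin{remark}
The coordinates of $Z_*$ are obtained by integrating \eqref{theta}. If $a<(\frac{k-2}2)^2$, Hardy's inequality turns convergence in $\cH((-\infty,1))$ into convergence of the rescaled extensions in $H^1(B_1^+,y^{1-2s})$, where $B_1^+$ is the upper unit half ball. So the corresponding statement of \cite[Theorem 2.9]{Si} also holds under the hypothesis of Theorem \ref{thm_asym}(ii).
\end{remark}

\begin{proof}[\textbf{Proof of Corollary \ref{cor_meas}}]
Suppose that $u\not\equiv0$, and let $x_0\in\mathcal O$ be a density point of $\{u=0\}$. Theorem \ref{thm_asym}(i) applies at $x_0$. So, along a sequence, $u_r/\norm{u_r}_{L^2(B_1)}$ converges in $L^2(B_1)$ to a function of norm $1$. But $|\{u_r\ne0\}\cap B_1|\to0$, a contradiction.
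\end{proof}

\section{Sharpness of the Assumptions}\label{sec_counter}

In this section $x_0=0$, so $a=\alpha$ and $\kappa=0$. Put $r_0=e^{t_0-2}$, $\gamma_n=\la_n-\frac{N-2s}2$ and $\cG=L^{-s}$. To prove Theorem \ref{thm_sharp}(i) we cancel the terms of the expansion of a solution at $0$, one order at a time, by adding sources on very small balls. On each ball the potential of its own source dominates, and this bounds $g$ there.

Call a ball $B_\rho(\bar x)$ \emph{admissible} if $B_{2\rho}(\bar x)\subset B_{r_0}$ and $|\bar x'|\ge3\rho$.

\begin{lemma}\label{lem_green}
There are $C,c_0>0$ such that, for $f\in L^2(\Omega)$ and a.e.\ $x\in\Omega$,
\begin{equation}\label{upper}
|\cG f(x)|\le C\int_\Omega|x-\xi|^{2s-N}\Big(1+\frac{|x-\xi|}{|x'|}\Big)^{\frac{k-2}2}\Big(1+\frac{|x-\xi|}{|\xi'|}\Big)^{\frac{k-2}2}|f(\xi)|\,d\xi ,
\end{equation}
and such that $\cG\mathbf 1_B\ge c_0\rho^{2s}$ on $B$ for every admissible ball $B$ of radius $\rho$.
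\end{lemma}

\begin{proof}
We have $\cG=\Gamma(s)^{-1}\int_0^\infty t^{s-1}e^{-tL}dt$. By \eqref{ground}, $L$ is conjugate to a weighted Dirichlet Laplacian. So its heat kernel is non-negative and increases with the domain.

On $\R^N$ the heat kernel is the product of the Gauss kernel in $x''$ and of the kernel of the Friedrichs extension of $-\Delta-\alpha|x'|^{-2}$ on $\R^k$. For $\alpha\le(\frac{k-2}2)^2$, the latter is at most
\[
C\Big(1\vee\frac{\sqrt t}{|x'|}\Big)^{-\sigma_0}\Big(1\vee\frac{\sqrt t}{|\xi'|}\Big)^{-\sigma_0}t^{-k/2}e^{-|x'-\xi'|^2/(Ct)} .
\]
This estimate is due to Liskevich--Sobol and Milman--Semenov; see \cite[Theorem 2.1]{KMVZZ}. Since $-\sigma_0\le\frac{k-2}2$ and $s+\frac{k-2}2<\frac N2$, integration in $t$ gives \eqref{upper}.

On the double of an admissible ball we have $|\alpha||x|_k^{-2}\le|\alpha|\rho^{-2}$. There the heat kernel of $L$ is at least $e^{-|\alpha|t/\rho^2}$ times the Dirichlet heat kernel of the Laplacian on the doubled ball. Integrating over $\rho^2<t<2\rho^2$ and scaling, we get the lower bound.
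\end{proof}

Let $\mathcal S$ be the space of bounded real functions supported in $B_{r_0}$ which are $O(|x|^n)$ for every $n$. For $f\in\mathcal S$ take $u=\cG f$ in \eqref{cyl}, and put $A_n(f)=\lim_{t\to-\infty}\Theta_n(t)$. Integrating \eqref{theta}, we obtain
\begin{equation}\label{moments}
A_n(f)=\int f\,w_n\,dx+R_n(f),\qquad w_n(x)=\frac{c_s}{2\la_n}|x|^{2s-N-\gamma_n}\,TZ_n\Big(\frac x{|x|}\Big).
\end{equation}
Here $R_n(f)$ is the constant value of $\Theta_n$ on $(t_0-2,t_0)$. By \eqref{apriori}, $|R_n(f)|\le C_n\norm{\cG f}_{\Hs}$.

Apply \eqref{expansion} to a cut-off of $V$, with $\tau$ large. Its coefficients are the numbers $A_n(f)$, because $\Theta_n-A_n$ is then square integrable near $-\infty$. Therefore
\begin{equation}\label{flat}
\cG f\text{ vanishes to infinite order at }0\text{ if }A_n(f)=0\text{ for all }n .
\end{equation}

Suppose now that $f\in\mathcal S\setminus\{0\}$ vanishes near $0$. By \eqref{flat} and Theorem \ref{thm_sucp}, the number $\gamma(f)=\min\{\gamma_n:A_n(f)\ne0\}$ is well defined. On some half line $t\le t_f$ we have $V=\sum_nA_n(f)e^{\la_nt}Z_n$, and so $|A_n(f)|\le Ce^{-\la_nt_f}$. The counting function of the $\la_n$ grows polynomially. By \eqref{b} and interior elliptic estimates, the supremum of $|TZ_n|$ on a compact subset of $\Sp'\setminus\Sigma$ grows at most polynomially in $\la_n$. Summing the series, we find for every compact $K\subset\R^N\setminus\Sigma$
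\begin{equation}\label{size}
\sup_{x\in K}|\cG f(rx)|=O(r^{\gamma(f)})\qquad\text{as }r\to0^+ .
\end{equation}

\begin{lemma}\label{lem_step}
Let $f\in\mathcal S\setminus\{0\}$ vanish near $0$, and let $\gamma=\gamma(f)$. There are finitely many disjoint balls $B_{\e_l}(x_l)\subset\{1<|x|<2\}$, with $\e_{l+1}=\e_l/2$, and a constant $C_f$ with the following property. For every small $r>0$ the balls $B^{l,r}=B_{r\e_l}(rx_l)$ are admissible, and there is $f_r$, equal to a non-zero real constant on each of them and to zero elsewhere, such that:
\begin{itemize}
\item[(a)] $\gamma(f+f_r)>\gamma$;
\item[(b)] $|f_r|\le C_fr^{\gamma-2s}$;
\item[(c)] $|\cG(f+f_r)|\ge\frac{c_0}2(r\e_l)^{2s}|f_r|$ on $B^{l,r}$;
\item[(d)] $\cG f_r\to0$ uniformly on compact subsets of $\Omega\setminus\Sigma$ as $r\to0^+$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $I=\{n:\gamma_n\le\gamma\}$ and $D=\#I$. Put $\mathbf w=(w_n)_{n\in I}$ and $\mathbf A=(A_n(f))_{n\in I}\ne0$. The $w_n$ are analytic and linearly independent on the connected set $\mathcal A=\{1<|x|<2\}\setminus\Sigma$. So the values of $\mathbf w$ span $\R^D$.

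Consider $\det(\mathbf w(x_1),\dots,\mathbf w(x_D))$ and the $D$ determinants obtained by replacing one column by $\mathbf A$. Each of them is an analytic function on $\mathcal A^D$ which does not vanish identically. Choose $(x_1,\dots,x_D)$ where none of them vanishes. By Cramer's rule, $\sum_lm_l\mathbf w(x_l)=-\mathbf A$ with all $m_l\ne0$.

For small $\e>0$ put $\e_l=2^{-l}\e$ and $\phi_{l,r}=r^{-2s}|B_{\e_l}|^{-1}\mathbf 1_{B^{l,r}}$. By \eqref{upper},
\[
\norm{\cG\phi_{l,r}}_{\Hs}^2=\int\phi_{l,r}\,\cG\phi_{l,r}\,dx\le C_\e r^{N-2s}.
\]
Hence \eqref{moments} gives
\[
r^{\gamma_n}A_n(\phi_{l,r})=\frac1{|B_{\e_l}|}\int_{B_{\e_l}(x_l)}w_n\,dx+O_\e(r^{\la_n}).
\]
We look for $f_r=r^\gamma\sum_lm_l(r)\phi_{l,r}$. Since $A_n(f)=0$ for $\gamma_n<\gamma$, condition (a) is the linear system
\[
\sum_lm_l(r)\,r^{\gamma_n}A_n(\phi_{l,r})=-A_n(f),\qquad n\in I .
\]
If $\e$ is small, and then $r$ is small depending on $\e$, its matrix is close to $(w_n(x_l))$. So it has a solution with $|m_l(r)-m_l|\le|m_l|/2$. This gives (a) and (b).

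On $B^{l,r}$, by \eqref{size} and \eqref{upper}, we have $|\cG f|\le Cr^\gamma$, and $|\cG\phi_{l',r}|\le C$ for $l'\ne l$. Here $C$ does not depend on $\e$ or $r$. On the other hand, by Lemma \ref{lem_green},
\[
\cG\phi_{l,r}\ge c_0(r\e_l)^{2s}\phi_{l,r}=c_0|B_1|^{-1}\e_l^{2s-N}\qquad\text{on }B^{l,r}.
\]
Since $N>2s$, (c) holds once $\e$ is fixed small enough.

Finally, on a compact subset of $\Omega\setminus\Sigma$, \eqref{upper} gives $|\cG f_r|\le Cr^{\gamma-2s+N-\frac{k-2}2}$. As $\gamma\ge-\frac{k-2}2$, the exponent is at least $2-2s>0$. This proves (d).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_sharp}}]
(i) Let $f^{(0)}$ be the indicator function of an admissible ball. Given $f^{(i)}$, apply Lemma \ref{lem_step} to it and put $f^{(i+1)}=f^{(i)}+f_r$. We take $r$ so small that the following hold.
\begin{itemize}
\item The new balls are disjoint from the old ones, and their radii are at most half the smallest old radius.
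\item On each old ball, of radius $\rho$, we have $|\cG f_r|\le2^{-i-3}c_0\rho^{2s}|f^{(i)}|$.
\item We have $|f_r(x)|\le|x|^{\gamma(f^{(i)})-2s-1}$.
\item On each new ball, $4c_0^{-1}(r\e_l)^{-2s}\le\omega(|x|)|x|^{-2s}$.
\end{itemize}
The last condition can be met because the $\e_l$ do not depend on $r$ and $\omega\to\infty$.

The numbers $\gamma(f^{(i)})$ increase strictly in the locally finite set $\mathcal E_\alpha$, so they diverge. Hence $f=\lim_if^{(i)}$ belongs to $\mathcal S\setminus\{0\}$. Since $|f^{(i)}|\le|f|$, we have $f^{(i)}\to f$ in $L^2$, and $\cG f^{(i)}\to u:=\cG f$ in $\Hs$. By \eqref{moments} and dominated convergence, $A_n(f)=\lim_iA_n(f^{(i)})=0$ for all $n$. By \eqref{flat}, $u$ vanishes to infinite order at $0$.

On each ball of the construction, of radius $\rho$, property (c) (or Lemma \ref{lem_green} for the first ball) and the second condition give $|u|\ge\frac{c_0}4\rho^{2s}|f|>0$. Put $g=f/u$ on the balls and $g=0$ elsewhere. Then $L^su=gu$ in $\Omega$, and $|g|\le4c_0^{-1}\rho^{-2s}$ on the ball of radius $\rho$. The balls accumulate only at $0$. So $g\in L^\infty_{loc}(\Omega\setminus\{0\})$, and $|g|\le\omega(|x|)|x|^{-2s}$ near $0$. Each radius is at most half the preceding one. Hence, for every $b>0$,
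\[
|\{|g|>b\}|\le|B_1|\sum_{\rho^{2s}<4/(c_0b)}\rho^N\le Cb^{-N/2s}.
\]
Thus $g\in L^{N/2s,\infty}(\Omega)$.

(ii) By \eqref{apriori} and Lemma \ref{lem_trace}, the norm of $\Hs$ controls both $\norm u_{H^s(B_{r_0})}$ and $\norm{|x|^{-s}u}_{L^2(B_{r_0})}$. As $\omega(0^+)=0$, the form $\int_{B_{r_0}}\omega(|x|)|x|^{-2s}|u|^2dx$ is therefore compact on $\Hs$. A real maximizer on the unit sphere of $\Hs$ solves \eqref{equation} in $\Omega$ with the stated $g$, for some $c>0$. Since $\eta_g(r)\to0$, the results of Section \ref{sec_blow} apply to it.

Suppose that $r^{-\gamma}u_r$ has a non-zero limit in $L^2(B_1)$. Then $\gamma=\la-\frac{N-2s}2$ by Theorem \ref{thm_asym}(i). By Proposition \ref{prop_blow} and the injectivity of $T$ on the eigenspace, $e^{-\la t}V(t+\cdot)\to e^{\la\,\cdot}Z_*$ in $\cH((-\infty,1))$, for a fixed eigenfunction $Z_*\ne0$. By \eqref{compare}, $\Theta(t)\to Z_*$. On the other hand, \eqref{theta} and the monotonicity of $\omega$ give
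\begin{align*}
\big(\Theta(-i)-\Theta(-i+1),Z_*\big)&=\frac{c\,c_s}{2\la}\int_{-i}^{-i+1}\omega(e^t)\int_{\Sp'}e^{-\la t}v\,TZ_*\,d\theta\,dt\\
&\ge\frac{c\,c_s}{2\la}\Big(\omega(e^{-i})\norm{TZ_*}_{L^2(\Sp')}^2-o(1)\,\omega(e^{-i+1})\Big).
\end{align*}
Since $\sum_i\omega(e^{-i})=\infty$, summation yields $(\Theta(-i),Z_*)\to\infty$, a contradiction.
\end{proof}

\end{document}
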